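\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Road Colouring and the $O(G)$ Conjecture for $C^*$-correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $O(G)$ conjecture of Ashley, Marcus and Tuncel, and MacDonald's bunchy factor conjecture, in the setting of graph $C^*$-correspondences, where road colourings are given by unitary matrices. The proof rests on a combinatorial criterion for such a colouring to embed one Cuntz-Krieger algebra weakly densely in another. The original conjectures, which require permutation matrices, are not settled here.
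\end{abstract}

\maketitle

\section{Introduction}

This paper brings together two descendants of Williams's classification of shifts of finite type \cite{Wil}. The first is due to Muhly, Pask and Tomforde \cite{MPT}. They replaced Williams's matrix equations by isomorphisms of $C^*$-correspondences $E \cong R \otimes S$ and $F \cong S \otimes R$, and showed that for essential, regular $E$ and $F$ these force $\mathcal{O}_E$ and $\mathcal{O}_F$ to be Morita equivalent. For graphs, this change allows unitary matrices wherever the classical theory has bijections between sets of paths. Whether such data produce an equivalence depends on the completion one works in. Graded Morita equivalence of the Leavitt path algebras of finite essential graphs is strong shift equivalence, by Bilich and Dor-On \cite{BD}. For primitive graphs, gauge-equivariant Morita equivalence of the $C^*$-algebras is shift equivalence, by Bratteli and Kishimoto \cite{BK}. The two relations differ, by Kim and Roush \cite{KR}. Here we shall work in the von Neumann completion.

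The second is the classification of one-sided Markov chains by Ashley, Marcus and Tuncel \cite{AMT}. Williams showed that a graph can be amalgamated down to a unique smallest graph, which classifies its one-sided shift. For Markov chains the role of amalgamations is played by \emph{synchronizing right-resolvers}. A right-resolver from $G$ to $H$ is a graph homomorphism that is bijective on the edges leaving each vertex, so that it colours the edges of $G$ with the edges of $H$. It is synchronizing if some path in $H$ has all of its lifts ending at one vertex. The \emph{$O(G)$ conjecture}, which comes from \cite{AMT}, asserts that every strongly connected graph $G$ has a unique minimal synchronizing factor $O(G)$. For graphs of constant out-degree this is the road problem of Adler, Goodwyn and Weiss \cite{AGW}, solved by Trahtman \cite{Tra}. MacDonald \cite{Mac} proved it for graphs whose out-degrees vary cyclically and for almost bunchy graphs, and Morrison \cite{Mor} proved it for weakly almost bunchy graphs. MacDonald also proposed the \emph{bunchy factor conjecture}, that every strongly connected graph has a bunchy synchronizing factor. (Bunchy graphs are defined in Section~\ref{sec-minimal}.)

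In the language of \cite{MPT}, a right-resolver is an isomorphism
\[
X(H) \otimes R \cong R \otimes X(G)
\]
of correspondences that happens to permute the standard bases. We call an arbitrary isomorphism of this form a \emph{unitary colouring}. Each unitary colouring gives a gauge-equivariant embedding of $C^*(H)$ in $C^*(G)$, and a right-resolver is synchronizing exactly when this embedding has weakly dense range in the representation given by the KMS state. So both conjectures make sense for correspondences.

We prove them in this setting, for all strongly connected graphs and for arbitrary edge weights. Theorem~\ref{thm-main} gives a necessary and sufficient combinatorial condition for the existence of a synchronizing unitary colouring. When the condition holds, almost every unitary colouring is synchronizing, and every right-resolver becomes synchronizing after an arbitrarily small rotation with rational entries. Theorem~\ref{thm-OG} then produces the graph $O(G)$ and shows that it is bunchy. We do not use the road colouring theorem. Instead we show that if no colouring near a given one were synchronizing, a dimension count would force certain traces to vanish, and that this is incompatible with the combinatorial condition.

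We have not been able to take the unitaries to be permutation matrices, so the conjectures of \cite{AMT} and \cite{Mac} in their original form are not proved here; see Remark~\ref{rem-final}.

Several of our tools are borrowed. The stability relation is that of Culik, Karhum\"aki and Kari \cite{CKK}, and the proof of Lemma~\ref{lem-stable} uses an argument about minimal images from \cite{Tra} and \cite{Mac}. Perron weights were brought to the road problem by Friedman \cite{Fri}. The finite-dimensional test in Proposition~\ref{prop-test} is of the kind used by Conti and Pinzari \cite{CP} for endomorphisms of Cuntz algebras. The link between synchronizing words and von Neumann algebras was found, in the language of scattering theory, by Gohm, K\"ummerer and Lang \cite{GKL}.

Section~\ref{sec-prelim} fixes notation. Section~\ref{sec-main} leads up to Theorem~\ref{thm-main}, and Section~\ref{sec-minimal} constructs $O(G)$. Section~\ref{sec-examples} gives examples that mark the limits of these results.

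\section{Preliminaries} \label{sec-prelim}

\subsection{Weighted graphs and their factors}

Every graph $G = (G^0, G^1, r, s)$ in this paper is finite and strongly connected, and has at least one edge. An edge $e$ runs from $s(e)$ to $r(e)$, and a path $\mu = e_1 \cdots e_n$ satisfies $r(e_i) = s(e_{i+1})$. Each edge carries a \emph{weight} $w(e) > 0$, and $w(\mu) := w(e_1) \cdots w(e_n)$. We normalize the weights so that the weighted vertex matrix has spectral radius $1$. Transition probabilities are normalized in this sense, and an unweighted graph is given a constant weight. By the Perron-Frobenius theorem there is a unique strictly positive probability vector $\pi$ on $G^0$ with
\[
\pi(v) = \sum_{r(e) = v} w(e) \pi(s(e)).
\]

\begin{definition}
A \emph{factor map} $\Phi : G \to H$ is a surjection $\Phi : G^0 \to H^0$ with the following property. For all $v \in G^0$, $J \in H^0$ and $c>0$, the number of edges of weight $c$ from $v$ into $V_J := \Phi^{-1}(J)$ equals the number of edges of weight $c$ from $\Phi(v)$ to $J$. The sets $V_J$ are the \emph{fibres} of $\Phi$.
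\end{definition}

Factor maps compose. A partition of $G^0$ consists of the fibres of a factor map exactly when it is \emph{equitable}, meaning that any two vertices in one block send equally many edges of each weight into each block. The partition then determines $H$ up to isomorphism. The join of two equitable partitions is equitable, so there is a coarsest one. We denote the corresponding factor by $M(G)$.

\begin{definition}
A \emph{bundle} of $H$ is a maximal set $\beta$ of edges with a common source $s(\beta)$, a common range $r(\beta)$ and a common weight $w(\beta)$. Given a factor map $\Phi : G \to H$ and $v \in V_{s(\beta)}$, we let $G^1(v,\beta)$ be the set of edges of weight $w(\beta)$ from $v$ into $V_{r(\beta)}$.
\end{definition}

The sets $G^1(v,\beta)$ partition $G^1$, and $|G^1(v,\beta)| = |\beta|$. Each path in $G$ therefore determines a sequence of bundles, which we call its \emph{itinerary}. An itinerary that can be followed from one vertex of a fibre can be followed from every vertex of that fibre.

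\subsection{Graph correspondences and graph $C^*$-algebras}

We use the conventions of \cite{Rae}, in which the arrows are reversed relative to \cite{MPT}. The graph correspondence $X(G)$ over $C(G^0)$ is $C(G^1)$, with right action and inner product defined through $s$ and left action defined through $r$. Its Cuntz-Pimsner algebra $C^*(G)$ is universal for mutually orthogonal projections $p_v$ and partial isometries $s_e$ satisfying
\[
s_e^* s_f = \delta_{e,f}\, p_{s(e)} \qquad \text{and} \qquad p_v = \sum_{r(e) = v} s_e s_e^* .
\]
We identify $C(G^0)$ with the span of the $p_v$, and for $\mu = e_1 \cdots e_n$ we write $s_\mu := s_{e_n} \cdots s_{e_1}$.

The formula $\omega(s_\mu s_\nu^*) = \delta_{\mu,\nu}\, w(\mu) \pi(s(\mu))$ defines a gauge-invariant state on $C^*(G)$. It is a KMS state for the flow $s_e \mapsto w(e)^{-it} s_e$ (see \cite[\S II.5]{Ren}), so that
\begin{equation} \label{eq-KMS}
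\omega(s_e x) = w(e)\, \omega(x s_e) \qquad \text{for } e \in G^1 \text{ and } x \in C^*(G).
\end{equation}
We write $\langle x, y \rangle := \omega(x^* y)$ and $\|x\|_2 := \omega(x^*x)^{1/2}$. We let $W^*(G)$ be the weak closure of $C^*(G)$ in the GNS representation of $\omega$. The cyclic vector of a KMS state is separating for the weak closure \cite[Corollary~5.3.9]{BR}. Hence a norm-bounded sequence that converges in $\|\cdot\|_2$ converges strongly.

\subsection{Unitary colourings}

Let $\Phi : G \to H$ be a factor map. Put $A := C(G^0)$ and $B := C(H^0)$, and regard $B$ as the subalgebra of $A$ consisting of the functions that are constant on fibres. This inclusion makes $R := A$ a correspondence from $B$ to $A$. The correspondence $X(H) \otimes_B R$ has a basis indexed by the pairs $(a,v)$ with $a \in H^1$ and $v \in V_{s(a)}$, and $R \otimes_A X(G)$ has a basis indexed by $G^1$. Both are graded by weight.

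\begin{definition}
A \emph{unitary colouring} of $\Phi$ is a weight-preserving isomorphism of correspondences $u : X(H) \otimes_B R \to R \otimes_A X(G)$. Equivalently, it is a family of unitary matrices
\[
u_{v,\beta} : \C^\beta \to \C^{G^1(v,\beta)} ,
\]
one for each bundle $\beta$ and each $v \in V_{s(\beta)}$. We call $u$ a \emph{road colouring} if every $u_{v,\beta}$ is a permutation matrix.
\end{definition}

The unitary colourings form a compact connected manifold $\U(\Phi)$. It is a copy of a product of unitary groups, and we give it Haar measure. The road colourings are precisely the weight-preserving right-resolvers with vertex map $\Phi$. For a road colouring and a path $\mu$ in $H$, we write $v \cdot \mu$ for the end of the lift of $\mu$ that starts at $v \in V_{s(\mu)}$.

\section{Synchronizing Unitary Colourings} \label{sec-main}

Throughout this section we fix a factor map $\Phi : G \to H$. For $u \in \U(\Phi)$, a vertex $I$ of $H$, and an edge $a$ in a bundle $\beta$, set
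\[
q_I := \sum_{v \in V_I} p_v \qquad \text{and} \qquad t_a := \sum_{v \in V_{s(\beta)}} \ \sum_{f \in G^1(v,\beta)} u_{v,\beta}(f,a)\, s_f .
\]

\begin{lemma} \label{lem-embed}
There is a unital, injective, gauge-equivariant $*$-homomorphism $\rho_u : C^*(H) \to C^*(G)$ with $\rho_u(p_I) = q_I$ and $\rho_u(s_a) = t_a$. Its range and $A$ together generate $C^*(G)$.

Moreover, $T_{a,b}(\phi) := t_a^* \phi\, t_b$ defines a linear map $T_{a,b} : A \to A$. This map is zero unless $a$ and $b$ lie in a common bundle $\beta$. In that case $T_{a,b}(\phi)$ is supported on $V_{s(\beta)}$, where
\begin{equation} \label{eq-T}
T_{a,b}(\phi)(v) = \sum_{f \in G^1(v,\beta)} \overline{u_{v,\beta}(f,a)}\ \phi(r(f))\ u_{v,\beta}(f,b).
\end{equation}
\end{lemma}

\begin{proof}
The statements about $T_{a,b}$ follow from $s_f^* \phi s_{f'} = \delta_{f,f'}\, \phi(r(f))\, p_{s(f)}$. Taking $\phi = 1$ gives $t_a^* t_b = \delta_{a,b}\, q_{s(a)}$. We have $s_f s_{f'}^* = 0$ when $s(f) \neq s(f')$, and the rows of $u_{v,\beta}$ are orthonormal, so
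\[
\sum_{a \in \beta} t_a t_a^* = \sum_{v \in V_{s(\beta)}} \ \sum_{f \in G^1(v,\beta)} s_f s_f^* .
\]
Summing over the bundles with range $J$ gives $\sum_{r(a) = J} t_a t_a^* = q_J$. Thus $\rho_u$ exists. It is unital and gauge-equivariant, and it is injective by the gauge-invariant uniqueness theorem \cite[Theorem~2.2]{Rae}. Finally, $s_f = \sum_{a \in \beta} \overline{u_{v,\beta}(f,a)}\, t_a p_v$ for $f \in G^1(v,\beta)$.
\end{proof}

\begin{definition}
A unitary colouring $u$ is \emph{synchronizing} if $\rho_u(C^*(H))$ is weakly dense in $W^*(G)$.
\end{definition}

Corollary~\ref{cor-classical} will show that this agrees with the usual definition for road colourings. We first reduce it to linear algebra. Let $\Ex : A \to B$ be the conditional expectation that averages over each fibre with the weights $\pi$, and let
\[
Z := \ker \Ex = \Big\{ \phi \in A : \sum_{v \in V_I} \pi(v) \phi(v) = 0 \text{ for all } I \in H^0 \Big\}.
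\]
Note that $Z$ does not depend on $u$. Write $t_\mu := \rho_u(s_\mu)$, and let $P_n$ be the span of the elements $t_\mu t_\nu^*$ with $|\mu| = |\nu| = n$. Then $B = P_0 \subseteq P_1 \subseteq \cdots$. For $\phi \in A$, let $d_n(\phi)$ be the square of the $\|\cdot\|_2$-distance from $\phi$ to $P_n$.

\begin{lemma} \label{lem-dist}
The orthogonal projection of $\phi \in A$ onto $P_n$ is
\[
\Ex_n(\phi) := \sum_{|\mu| = |\nu| = n} t_\mu\, \Ex(t_\mu^* \phi\, t_\nu)\, t_\nu^* .
\]
It satisfies $\|\Ex_n(\phi)\| \leq \|\phi\|$, and
\begin{equation} \label{eq-dist}
d_n(\phi) = \sum_{|\mu| = |\nu| = n} w(\nu)\, \big\| (1 - \Ex)(t_\mu^* \phi\, t_\nu) \big\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\sum_{|\mu| = n} t_\mu t_\mu^* = 1$, we have $\phi = \sum_{\mu,\nu} t_\mu (t_\mu^* \phi\, t_\nu) t_\nu^*$. By Lemma~\ref{lem-embed} each coefficient $t_\mu^* \phi\, t_\nu$ lies in $A$ and is supported on $V_{s(\mu)} \cap V_{s(\nu)}$. All the edges occurring in $t_a$ have weight $w(a)$, so \eqref{eq-KMS} gives $\omega(t_a x) = w(a) \omega(x t_a)$. Hence for coefficients $\psi$ and $\psi'$ with supports of this kind,
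\[
\langle t_\mu \psi\, t_\nu^*,\ t_{\mu'} \psi' t_{\nu'}^* \rangle = \delta_{\mu,\mu'}\, \delta_{\nu,\nu'}\, w(\nu)\, \langle \psi, \psi' \rangle .
\]
Because $\Ex$ is the orthogonal projection of $A$ onto $B$, both formulas follow. For the norm estimate, note that the row $(t_\mu)_{|\mu| = n}$ has norm one and that $\Ex$ is completely contractive.
\end{proof}

\begin{proposition} \label{prop-test}
A unitary colouring is synchronizing if and only if no nonzero subspace of $Z$ is invariant under all of the maps $T_{a,b}$. The colourings that are not synchronizing form the zero set of a polynomial in the real and imaginary parts of the entries of $u$.
\end{proposition}

\begin{proof}
Let $N_n := \{ \phi \in A : \phi \perp P_n \}$. By Lemma~\ref{lem-dist}, $\phi \in N_n$ if and only if $t_\mu^* \phi\, t_\nu \in Z$ whenever $|\mu| = |\nu| = n$. Thus $Z = N_0 \supseteq N_1 \supseteq \cdots$, and
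\[
N_{n+1} = \{ \phi \in A : T_{a,b}(\phi) \in N_n \text{ for all } a, b \}.
\]
The sequence is therefore constant from $k := |G^0|$ onward, and $N_k$ is the largest subspace of $Z$ invariant under all $T_{a,b}$. The condition $N_k \neq 0$ says that a matrix with polynomial entries has nonzero kernel. This is the vanishing of the sum of the squared moduli of its maximal minors.

Suppose $0 \neq \phi \in N_k$. Then $\phi$ is orthogonal to every $P_n$. By gauge invariance of $\omega$ it is also orthogonal to $t_\mu t_\nu^*$ when $|\mu| \neq |\nu|$. So $\phi \perp \rho_u(C^*(H))$, and $u$ is not synchronizing.

Suppose $N_k = 0$. Since $A$ is finite dimensional, there is $c < 1$ with $d_k(\psi) \leq c \|\psi\|_2^2$ for all $\psi \in A$. As $\Ex(\psi) \in P_k$, this improves to $d_k(\psi) \leq c \|(1-\Ex)\psi\|_2^2$. Now \eqref{eq-dist} gives
\[
d_{n+k}(\phi) = \sum_{|\mu| = |\nu| = n} w(\nu)\, d_k(t_\mu^* \phi\, t_\nu) \leq c\, d_n(\phi).
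\]
Hence the bounded sequence $\Ex_n(\phi)$ converges to $\phi$ in $\|\cdot\|_2$, and so strongly. The weak closure of $\rho_u(C^*(H))$ thus contains $A$, and by Lemma~\ref{lem-embed} it equals $W^*(G)$.
\end{proof}

\begin{lemma} \label{lem-obstruct}
Let $\phi \in A$. Suppose that, as $\mu$ ranges over the paths of $H$, there are only finitely many functions $t_\mu^* \phi\, t_\mu$, and that $t_\mu^* \phi\, t_\mu$ is never constant on $V_{s(\mu)}$. Then $u$ is not synchronizing.
\end{lemma}

\begin{proof}
There is $c > 0$ with $\|(1-\Ex)(t_\mu^* \phi\, t_\mu)\|_2^2 \geq c\, \omega(q_{s(\mu)})$ for all $\mu$. By \eqref{eq-dist},
\[
d_n(\phi) \geq c \sum_{|\mu| = n} w(\mu)\, \omega(q_{s(\mu)}) = c \sum_{|\mu| = n} \omega(t_\mu t_\mu^*) = c .
\]
The proof of Proposition~\ref{prop-test} shows that $d_n(\phi) \to 0$ when $u$ is synchronizing.
\end{proof}

\begin{corollary} \label{cor-classical}
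A road colouring is synchronizing if and only if there is a path $\mu$ in $H$ for which $v \mapsto v \cdot \mu$ is constant on $V_{s(\mu)}$.
\end{corollary}

\begin{proof}
By \eqref{eq-T} we have $(t_\mu^* \phi\, t_\mu)(v) = \phi(v \cdot \mu)$ on $V_{s(\mu)}$. If there is no such path, apply Lemma~\ref{lem-obstruct} to an injective function $\phi$. Suppose there is one, and let $\phi(z) \neq 0$. By strong connectivity we may extend $\mu$ so that the constant value is $z$. Then $t_\mu^* \phi\, t_\mu = \phi(z) q_{s(\mu)} \notin Z$, so no invariant subspace of $Z$ contains $\phi$.
\end{proof}

We now introduce the combinatorial condition. It refers only to $\Phi$, and not to any colouring.

\begin{definition}
Two vertices in the same fibre \emph{meet} if there are paths starting at them that have the same itinerary and end at the same vertex. The factor map $\Phi$ is \emph{confluent} if any two vertices in the same fibre meet.
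\end{definition}

A \emph{selection} for a bundle $\beta$ is a map $\sigma : V_{s(\beta)} \to V_{r(\beta)}$ with $\sigma(v) \in r(G^1(v,\beta))$ for all $v$. A \emph{transition} is a composite of selections, or the identity map of a fibre. Two vertices meet if and only if some transition sends them to the same vertex. Indeed, until two paths first coincide they pass through distinct vertices at each step, so at each step a single selection can follow both. Since $G$ and $H$ are strongly connected, any vertex can be sent to any other by a transition, and any fibre can be sent into any other.

\begin{lemma} \label{lem-constant}
If some transition is constant, then $\Phi$ is confluent. If $\Phi$ is confluent, then every $z \in G^0$ is the value of a constant transition.
\end{lemma}

\begin{proof}
For the first statement, send a given fibre into the domain of the constant transition. For the second, take a transition whose image is as small as possible. No two distinct points of its image meet, so the image is a single point. Compose with a transition sending that point to $z$.
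\end{proof}

For $p$ and $q$ in a fibre $V_I$, write $p \approx q$ if $\tau(p)$ and $\tau(q)$ meet for every transition $\tau$ with domain $V_I$. This is the \emph{stability relation} of $\Phi$.

\begin{lemma} \label{lem-stable}
The relation $\approx$ is an equivalence relation. If $p \approx q$, then any two paths that start at $p$ and $q$ and have the same itinerary end at $\approx$-equivalent vertices.
\end{lemma}

\begin{proof}
Transitions preserve $\approx$ by definition. If $p \approx q \approx z$, then any transition can be extended first to identify the images of $p$ and $q$, and then to identify those of $q$ and $z$. So $\approx$ is transitive.

Next let $f, f' \in G^1(v,\beta)$. We claim that $r(f) \approx r(f')$. Let $d$ be the least size of the image of a transition. After composing with a further transition, we find an image $Y$ of size $d$ that contains $v$. Every transition defined on the fibre of $v$ is injective on $Y$. Choose selections $\sigma$ and $\sigma'$ for $\beta$ that agree away from $v$ and satisfy $\sigma(v) = r(f)$ and $\sigma'(v) = r(f')$.

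Any transition with domain $V_{r(\beta)}$ extends to a transition $\tau$ whose image has size $d$. Then $\tau\sigma$ and $\tau\sigma'$ are bijections from $Y$ onto the image of $\tau$, and they agree on $Y \setminus \{v\}$. Hence they agree at $v$ as well. This says that $\tau(r(f)) = \tau(r(f'))$, and the claim follows.

Finally, let $p \approx q$, $f \in G^1(p,\beta)$ and $f' \in G^1(q,\beta)$. For any selection $\sigma$ for $\beta$ we have $r(f) \approx \sigma(p) \approx \sigma(q) \approx r(f')$. Induction on the length of the paths completes the proof.
\end{proof}

\begin{proposition} \label{prop-necessary}
If $\Phi$ is not confluent, then no unitary colouring of $\Phi$ is synchronizing.
\end{proposition}

\begin{proof}
Let $\psi \in A$ be constant on $\approx$-classes. By Lemma~\ref{lem-stable}, $\psi(r(f))$ is the same for all $f \in G^1(v,\beta)$. So \eqref{eq-T} shows that for every $u$, every $a \in \beta$ and every selection $\sigma$ for $\beta$, we have $T_{a,a}(\psi) = \psi \circ \sigma$ on $V_{s(\beta)}$. This function is again constant on $\approx$-classes.

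Now choose $\phi \in A$ whose level sets are exactly the $\approx$-classes. For each path $\mu$ we get $t_\mu^* \phi\, t_\mu = \phi \circ \tau$ on $V_{s(\mu)}$, for some transition $\tau$. There are finitely many such functions. If one were constant, the image of $\tau$ would lie in a single $\approx$-class. We could then identify the points of that image two at a time and obtain a constant transition, contrary to Lemma~\ref{lem-constant}. So Lemma~\ref{lem-obstruct} applies.
\end{proof}

The converse is the heart of the matter. It depends on the following dimension count, which is in the spirit of structural controllability \cite{Lin}. We let functions $x \in A$ act on $A$ by multiplication.

\begin{lemma} \label{lem-generic}
Let $g : A \to A$ be linear. There is a nonzero polynomial $F_g$ on $A = \C^{G^0}$ with the following property. If $F_g(x) \neq 0$, then $xg$ has no eigenvector in $Z$ with nonzero eigenvalue.
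\end{lemma}

\begin{proof}
Suppose $x g(\phi) = \lambda \phi$ with $\lambda \neq 0$ and $0 \neq \phi \in Z$, and let $S$ be the support of $\phi$. Then $\phi$ lies in the hyperplane
\[
Z_S := \Big\{ \psi \in \C^S : \sum_{v \in S} \pi(v) \psi(v) = 0 \Big\}
\]
of $\C^S$, and in particular $|S| \geq 2$. For $v \in S$ we have $g(\phi)(v) \neq 0$ and
\[
x(v) = \frac{\lambda\, \phi(v)}{g(\phi)(v)} .
\]
The right-hand sides are $|S|$ rational functions on $\mathbb{P}(Z_S) \times \C$, which is an irreducible variety of dimension $|S| - 1$. They are therefore algebraically dependent. Thus $x|_S$ is a zero of a nonzero polynomial that depends only on $g$ and $S$. Let $F_g$ be the product of these polynomials over the sets $S$ that occur.
\end{proof}

For a road colouring $u^0$, let $\U_0(u^0) \subseteq \U(\Phi)$ be the set of colourings of the form $u_{v,\beta} = u^0_{v,\beta}\, k_{v,\beta}$ with each $k_{v,\beta} \in SO(\R^\beta)$.

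\begin{proposition} \label{prop-exists}
Suppose $\Phi$ is confluent, and let $u^0$ be any road colouring. Then $\U_0(u^0)$ contains a synchronizing colouring.
\end{proposition}

\begin{proof}
Suppose it does not. For $a \in H^1$ let $L_a : A \to A$ be the map $T_{a,a}$ belonging to $u^0$. Thus $L_a(\phi)(v) = \phi(v \cdot a)$ on $V_{s(a)}$, and $L_a(\phi)$ vanishes elsewhere. Let $\A$ be the unital algebra of operators on $A$ generated by the $L_a$. Order the edges of $H$, and let $\mathcal{P}$ be the set of pairs $(a,b)$ of edges in a common bundle with $a < b$.

We shall twice use the compactness of Grassmannians. Any sequence of nonzero subspaces of $Z$ has a subsequence whose orthogonal projections converge to the projection onto a nonzero subspace of $Z$. If the subspaces are invariant under operators that converge, then the limit subspace is invariant under the limit operator, and the traces of the restrictions converge.

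\smallskip

\noindent \textsc{Step 1:} \emph{For every family $x = (x_{a,b})_{(a,b) \in \mathcal{P}}$ of real functions on $G^0$, some nonzero subspace $N(x) \subseteq Z$ is invariant under $\A$ and under every operator $x_{a,b}(L_a - L_b)$.}

Let $h_{v,\beta}$ be the skew-symmetric matrix on $\R^\beta$ whose $(a,b)$ entry is $x_{a,b}(v)$ for $a<b$. For $\epsilon > 0$ put $u^\epsilon_{v,\beta} := u^0_{v,\beta} \exp(\epsilon h_{v,\beta})$, and let $T^\epsilon_{a,b}$ be the maps belonging to $u^\epsilon \in \U_0(u^0)$. Fix $\phi$, $v$ and $\beta$, and let $D$ be the diagonal matrix with entries $\phi(v \cdot a)$ for $a \in \beta$. By \eqref{eq-T}, the number $T^\epsilon_{a,b}(\phi)(v)$ is the $(a,b)$ entry of
\[
\exp(-\epsilon h_{v,\beta})\, D \exp(\epsilon h_{v,\beta}) = D + \epsilon\, (D h_{v,\beta} - h_{v,\beta} D) + O(\epsilon^2).
\]
Hence, as $\epsilon \to 0$,
\[
T^\epsilon_{a,a} \to L_a \qquad \text{and} \qquad \epsilon^{-1} T^\epsilon_{a,b} \to x_{a,b}(L_a - L_b) \quad \text{for } (a,b) \in \mathcal{P}.
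\]
No $u^\epsilon$ is synchronizing, so Proposition~\ref{prop-test} provides a nonzero subspace of $Z$ that is invariant under all $T^\epsilon_{a,a}$ and all $\epsilon^{-1} T^\epsilon_{a,b}$. Let $N(x)$ be a limit of these subspaces.

\smallskip

\noindent \textsc{Step 2:} \emph{There is a nonzero $\A$-invariant subspace $N \subseteq Z$ such that}
\begin{equation} \label{eq-trace}
\tr \big( (L_a - L_b)\, \alpha\, |_N \big) = 0 \qquad \text{\emph{for all} } (a,b) \in \mathcal{P} \text{ \emph{and} } \alpha \in \A .
\end{equation}

Choose a basis $\alpha_1, \ldots, \alpha_m$ of $\A$, and note that $\A$ does not depend on $x$. Call $x$ \emph{generic} if $F_{(L_a - L_b)\alpha_j}(x_{a,b}) \neq 0$ for all $j$ and all $(a,b) \in \mathcal{P}$. A nonzero complex polynomial cannot vanish on a nonempty open set of real points, so the generic families are dense.

Let $x$ be generic. The operator $x_{a,b}(L_a - L_b)\alpha_j$ leaves $N(x)$ invariant, and by Lemma~\ref{lem-generic} its restriction to $N(x)$ has no nonzero eigenvalue. So this restriction has trace zero. Now let $x$ tend, through generic families, to the family in which every $x_{a,b}$ is the constant function $1$. A limit $N$ of the subspaces $N(x)$ satisfies \eqref{eq-trace} for each $\alpha_j$, and hence for all $\alpha \in \A$.

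\smallskip

\noindent \textsc{Step 3:} \emph{Such a subspace cannot exist.}

The restrictions to $N$ of the operators $(L_a - L_b)\alpha$, for $\alpha \in \A$, form a right ideal of $\A|_N$. By \eqref{eq-trace}, every positive power of every element of this ideal has trace zero, so its elements are nilpotent. The ideal therefore lies in the Jacobson radical of $\A|_N$, which annihilates every simple module. Let $N'$ be a minimal nonzero $\A$-invariant subspace of $N$. It follows that $L_a = L_b$ on $N'$ whenever $a$ and $b$ lie in a common bundle.

Thus for $\phi \in N'$ the value $\phi(r(f))$ is the same for all $f \in G^1(v,\beta)$. If $\sigma$ is \emph{any} selection for $\beta$ and $a \in \beta$, then $\phi \circ \sigma$, extended by zero, equals $L_a(\phi)$ and so lies in $N'$. By induction $\phi \circ \tau \in N'$ for every transition $\tau$.

Choose $\phi \in N'$ and $z \in G^0$ with $\phi(z) \neq 0$. By Lemma~\ref{lem-constant} there is a transition $\tau$, defined on some fibre $V_I$, with constant value $z$. Then $\phi(z)\, q_I \in N' \subseteq Z$, which is impossible because $\Ex(q_I) = q_I$.
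\end{proof}

\begin{theorem} \label{thm-main}
Let $\Phi : G \to H$ be a factor map of strongly connected weighted graphs. The following are equivalent.
\begin{enumerate}
\item $\Phi$ is confluent.
\item There is a weight-preserving isomorphism $u : X(H) \otimes_B R \to R \otimes_A X(G)$ for which $\rho_u(C^*(H))$ is weakly dense in $W^*(G)$.
\item The isomorphisms as in \textup{(2)} form an open dense subset of $\U(\Phi)$ of full measure.
\end{enumerate}
When these conditions hold, every road colouring of $\Phi$ is a limit of synchronizing unitary colourings with rational entries.
\end{theorem}

\begin{proof}
Proposition~\ref{prop-exists} shows that (1) implies (2), and Proposition~\ref{prop-necessary} gives the converse. Clearly (3) implies (2). By Proposition~\ref{prop-test}, the colourings that are not synchronizing form the zero set of a real analytic function on the connected manifold $\U(\Phi)$. If (2) holds, this function is not identically zero, so its zero set is closed, nowhere dense and null. Thus (2) implies (3).

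By Proposition~\ref{prop-exists}, the same reasoning applies to the connected manifold $\U_0(u^0)$ for any road colouring $u^0$. The last statement follows, since rational matrices are dense in each special orthogonal group.
\end{proof}

\section{Minimal Synchronizing Factors} \label{sec-minimal}

\begin{definition}
We call $H$ a \emph{unitarily synchronizing factor} of $G$, and write $H \preceq G$, if some factor map $G \to H$ has a synchronizing unitary colouring. Following \cite{Mac}, we call $G$ \emph{bunchy} if, for the factor map $G \to M(G)$, the edges in each set $G^1(v,\beta)$ have a common range.
\end{definition}

By Theorem~\ref{thm-main}, $H \preceq G$ if and only if there is a confluent factor map $G \to H$. What remains is therefore combinatorial.

\begin{lemma} \label{lem-compose}
Let $\Phi : G \to H$ and $\Psi : H \to K$ be factor maps. If $\Phi$ and $\Psi$ are confluent, then so is $\Psi \circ \Phi$. If $\Psi \circ \Phi$ is confluent, then so is $\Psi$.
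\end{lemma}

\begin{proof}
Suppose $\Phi$ and $\Psi$ are confluent, and let $\Psi\Phi(p) = \Psi\Phi(q)$. Choose paths in $H$ witnessing that $\Phi(p)$ and $\Phi(q)$ meet, and lift them to paths in $G$ starting at $p$ and $q$. The lifts end in one fibre of $\Phi$. They can therefore be continued to a common vertex along paths with the same itinerary over $H$, and hence over $K$.

For the second statement, lift two vertices in a fibre of $\Psi$ to $G$, choose paths witnessing that the lifts meet, and project these paths to $H$.
\end{proof}

\begin{proposition} \label{prop-coarsest}
Let $\approx$ be the stability relation of the factor map $G \to M(G)$. Its classes form an equitable partition, and the resulting factor map $G \to O(G)$ is confluent. Every fibre of every confluent factor map out of $G$ lies in a single $\approx$-class.
\end{proposition}

\begin{proof}
Let $p \approx q$, and let $\beta$ be a bundle of $M(G)$ leaving their fibre. By Lemma~\ref{lem-stable}, the $|\beta|$ edges of $G^1(p,\beta)$ and the $|\beta|$ edges of $G^1(q,\beta)$ all end in one $\approx$-class. So the partition is equitable. The vertices $p$ and $q$ meet along paths with the same itinerary over $M(G)$, and by Lemma~\ref{lem-stable} these paths have the same itinerary over $O(G)$. Hence $G \to O(G)$ is confluent.

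Now let $\Phi : G \to H$ be confluent, and let $\Phi(p) = \Phi(q)$. The fibres of $\Phi$ refine those of $G \to M(G)$, so an itinerary over $H$ determines one over $M(G)$. Let $\tau$ be a transition over $M(G)$ defined on the fibre containing $p$ and $q$. We must show that $\tau(p)$ and $\tau(q)$ meet over $M(G)$.

The transition $\tau$ carries $p$ along a path to $\tau(p)$. Follow the same itinerary over $H$ from $q$, and call the endpoint $q'$. Then $\Phi(q') = \Phi(\tau(p))$, and $q' \approx \tau(q)$ by Lemma~\ref{lem-stable}. Since $\Phi$ is confluent, there are paths from $\tau(p)$ and $q'$ with the same itinerary over $H$ that end at a common vertex $z$. Follow their itinerary over $M(G)$ from $\tau(q)$, and call the endpoint $z'$. By Lemma~\ref{lem-stable} we have $z' \approx z$. Thus $z$ and $z'$ meet over $M(G)$, and therefore so do $\tau(p)$ and $\tau(q)$.
\end{proof}

\begin{theorem} \label{thm-OG}
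Let $G$ be a strongly connected weighted graph. Then $O(G) \preceq G$, and $O(G) \preceq H$ whenever $H \preceq G$. Up to isomorphism, $O(G)$ is the only minimal unitarily synchronizing factor of $G$, and it is bunchy.

In particular, $C^*(O(G))$ embeds unitally and gauge-equivariantly in $C^*(G)$ with weakly dense range in $W^*(G)$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop-coarsest} and Theorem~\ref{thm-main} give $O(G) \preceq G$. If $G \to H$ is confluent, then by Proposition~\ref{prop-coarsest} the map $G \to O(G)$ descends to a factor map $H \to O(G)$. This map is confluent by Lemma~\ref{lem-compose}, so $O(G) \preceq H$.

The relation $\preceq$ is transitive by Lemma~\ref{lem-compose}, and a factor map that is bijective on vertices comes from an isomorphism of weighted graphs. So $\preceq$ is a partial order on isomorphism classes, and $O(G)$ is the least element below $G$.

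Equitable partitions of $O(G)$ pull back to equitable partitions of $G$, so $M(O(G)) = M(G)$. We saw in the proof of Proposition~\ref{prop-coarsest} that the edges of each $G^1(p,\beta)$ end in a single $\approx$-class. Hence $O(G)$ is bunchy.
\end{proof}

Thus $O(G)$ does for unitary colourings what the total amalgamation does in Williams's theory.

\begin{corollary}
Two graphs $G_1$ and $G_2$ are related by the equivalence relation generated by $\preceq$ if and only if $O(G_1) \cong O(G_2)$. In that case they have a common unitarily synchronizing factor.
\end{corollary}

\begin{proof}
If $H \preceq G$, then $O(H) \preceq G$ and $O(G) \preceq H$. Theorem~\ref{thm-OG} then gives $O(G) \preceq O(H)$ and $O(H) \preceq O(G)$, so $O(G) \cong O(H)$. The remaining statements follow from $O(G_i) \preceq G_i$.
\end{proof}

\section{Examples and Counterexamples} \label{sec-examples}

In this section all weights are constant. We describe a graph by its vertex matrix, whose $(v,v')$ entry counts the edges from $v$ to $v'$.

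\subsection{Examples}

In small cases the exceptional set in Theorem~\ref{thm-main} can be found exactly.

\begin{example}
Let $G$ have vertex matrix $\left( \begin{smallmatrix} 1 & 1 \\ 1 & 1 \end{smallmatrix} \right)$, and let $H$ have one vertex and two loops. Index the edges leaving each vertex of $G$ by their ranges. A unitary colouring is then a pair $(u_1, u_2) \in U(2) \times U(2)$, and $Z$ is spanned by $\phi = (1,-1)$. Put $D = \left( \begin{smallmatrix} 1 & 0 \\ 0 & -1 \end{smallmatrix} \right)$. By \eqref{eq-T}, $T_{a,b}(\phi)(v)$ is the $(a,b)$ entry of $u_v^* D u_v$. So $Z$ is invariant exactly when $u_1^* D u_1 + u_2^* D u_2 = 0$. Hence $(u_1,u_2)$ is synchronizing unless $u_2 u_1^*$ has zero diagonal. Two of the four road colourings lie in this exceptional set.
\end{example}

\subsection{Counterexamples}

When $H$ has a single vertex, confluence just says that $G$ is aperiodic. In general aperiodicity is not enough. Let $G$ and $H$ have vertex matrices
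\[
\begin{pmatrix} 1 & 0 & 1 & 0 \\ 0 & 1 & 0 & 1 \\ 0 & 1 & 0 & 0 \\ 1 & 0 & 0 & 0 \end{pmatrix} \qquad \text{and} \qquad \begin{pmatrix} 1 & 1 \\ 1 & 0 \end{pmatrix},
\]
with fibres $\{1,2\}$ and $\{3,4\}$. Then $G$ is aperiodic and $H = M(G)$. Every selection is a bijection, so no two distinct vertices meet, and $O(G) = G$.

Weak density in Theorem~\ref{thm-main} cannot be improved to surjectivity. Let $G$ have vertex matrix $\left( \begin{smallmatrix} 1 & 1 \\ 2 & 0 \end{smallmatrix} \right)$, and let $H$ have one vertex and two loops. The factor map is confluent. This matrix is nonsingular, so the $K_0$-group of the fixed-point algebra of the gauge action on $C^*(G)$ has rank two. The corresponding group for $C^*(H) = \mathcal{O}_2$ has rank one. Hence no $\rho_u$ is surjective.

\begin{remark} \label{rem-final}
Two questions are left open. The first is whether, for a confluent factor map, the open dense set in Theorem~\ref{thm-main} always contains one of the finitely many road colourings. By Corollary~\ref{cor-classical} and Theorem~\ref{thm-OG}, a positive answer would prove the $O(G)$ and bunchy factor conjectures in their original form. Our argument does not decide this, because Steps 1 and 2 of Proposition~\ref{prop-exists} need a continuous family of colourings.

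The second concerns the $C^*$-algebras. If a factor map induces an isomorphism of dimension groups, so that the obstruction in the last example disappears, must $\rho_u$ be surjective for some unitary colouring $u$? For primitive graphs the two algebras are then gauge-equivariantly Morita equivalent by \cite{BK}. A positive answer would implement such an equivalence by a single isomorphism of finite-dimensional correspondences.
\end{remark}

\end{document}
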